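\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inte}{\operatorname{int}}

\title{Morse-Smale diffeomorphisms on surfaces:\\
a short proof of the classification by finite data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof that orientation preserving Morse-Smale diffeomorphisms
of closed oriented surfaces are classified by a finite amount of data drawn on
the orbit tori of their sinks. No restriction is placed on heteroclinic
intersections, and the proof uses neither tubular families nor induction along
heteroclinic chains. A classification of this kind was stated by Grines,
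Pochinka and van Strien. We show that their invariant has to be corrected:
infinitely many pairwise non-conjugate diffeomorphisms of the torus share one
scheme in their sense.
\end{abstract}

{\bf Key words}: Morse-Smale diffeomorphism, topological conjugacy, orbit
space, Markov rectangles

\tableofcontents

\section{Informal statement of the results}

Two expanding circle maps of the same degree are conjugate, and the quickest
proof never compares them directly. The contraction principle gives each map a
coordinate in which it is linear, and the conjugacy is the identity in these
coordinates. We apply the same method to Morse-Smale (MS) diffeomorphisms of
surfaces. Our aim is the following result, put forward by Grines, Pochinka and
van Strien as Theorem~A of \cite{GPS}.

\medskip\noindent
{\bf Theorem A (Classification by finite data).} {\em To each orientation
preserving MS diffeomorphism $f$ of a closed oriented surface one can attach an
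object $S_f$, given by finitely many data on finitely many tori, so that $f$
and $f'$ are topologically conjugate exactly when $S_f$ and $S_{f'}$ are
equivalent.}
\medskip

In \cite{GPS} this is made precise as Theorems 2 and 2$'$, where $S_f$ is a
`scheme' or a `decomposed scheme'. {\em With the definitions given there, these
two statements are false.}

\medskip\noindent
{\bf Theorem B (A correction is necessary).} {\em Infinitely many pairwise
non-conjugate MS diffeomorphisms of the torus have the same scheme, and the
same decomposed scheme, in the sense of \cite{GPS}.}
\medskip

We therefore prove Theorem A for the same class of diffeomorphisms and on the
same tori, but with a modified object, the {\em marked scheme}. It differs from
the scheme of \cite{GPS} in three ways.
\begin{enumerate}[topsep=2pt,itemsep=1pt]
\item[1)] It includes a pairing of finitely many arcs. The pairing tells where
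an unstable separatrix continues after crossing a stable one, which is the
information missing in Theorem B.
\item[2)] It is drawn using compact rectangles, in place of invariant
neighbourhoods of the saddles.
\item[3)] Dependence on choices is removed by taking a smallest marked scheme,
in place of maximal neighbourhoods. (Maximality does not remove it, see
Remark~\ref{r.choice}.)
\end{enumerate}
The formal statements are Theorems \ref{t.exist}, \ref{t.class} and
\ref{t.counter} in Section~\ref{s.statements}. We do not treat the realisation
problem, and we give no algorithm for finding a smallest marked scheme.

The proof of Theorem A runs as follows. Remove from the surface large discs in
the basins of the sinks and of the sources. What remains is automatically a
finite union of Markov rectangles. The contraction principle makes $f$ affine
on them. The conjugacy is the identity in these coordinates, and it is extended
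across one fundamental annulus for each sink. The length of heteroclinic chains
never enters the argument.

\section{History of the problem and origin of the methods}

\paragraph{Finitely many heteroclinic orbits.}
Diffeomorphisms without heteroclinic points are classified by graphs with an
automorphism, see \cite{GKP} and the references there. In 1993, Grines
\cite{Gr} allowed finitely many heteroclinic orbits. In the same year, Langevin
\cite{La} obtained invariants by projecting separatrices to the orbit tori of
the sinks. In 2023, Morozov and Pochinka \cite{MP} gave a classification with
realisation, again for finitely many heteroclinic orbits.

\paragraph{Arbitrary heteroclinic chains.}
In 1998, Bonatti and Langevin \cite{BL} constructed Markov partitions by
disjoint rectangles for saturated hyperbolic sets of structurally stable
surface diffeomorphisms. They proved that the geometric type of a partition
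determines the dynamics on an invariant neighbourhood of the set. B\'eguin
\cite{Be} gave an algorithm for comparing geometric types. Vlasenko \cite{Vl}
described MS diffeomorphisms by a graph and a finite coding of heteroclinic
points. Both \cite{Vl} and \cite{GPS} rely on compatible invariant foliations.
These go back to the tubular families of Palis \cite{Pa} and are built by
induction over the saddles.

\paragraph{What is borrowed here.}
The closest works are \cite{GPS} and \cite{BL}. The tori and the form of the
statement come from \cite{La,GPS}. A marked scheme is a version of the
geometric type of \cite{BL} which also records the basins of the sinks.
Selecting finitely many presentations from infinitely many is likewise an
established device, see \cite{Be,CD}. Our discs and rectangles resemble the
fitted handle decompositions of Shub and Sullivan \cite{SS}.
Lemma~\ref{l.charts} is known in substance: it combines the quasi-hyperbolicity
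argument found in \cite{Ma} with the Conley--Moser cone conditions \cite{Mo}.
The fixed point method is the classical one for expanding maps
\cite[\S2.4]{KH}. The shortening comes from Lemma~\ref{l.rect}, which produces
all the rectangles at once, and from applying the fixed point method to them.

\section{The marked scheme is a complete invariant}\label{s.statements}

Let $M$ be a closed connected oriented surface. Denote by $MS(M)$ the set of
orientation preserving $C^1$ diffeomorphisms whose non-wandering set consists
of finitely many hyperbolic periodic points with transverse invariant
manifolds. For $f\in MS(M)$ let $\Omega^0$, $\Sigma$, $\Omega^2$ be the sets of
sinks, saddles and sources. Primes refer to a second diffeomorphism
$f'\in MS(M')$.

\subsection{Linearizing systems of rectangles: statement of
Theorem~\ref{t.exist}}

A {\em rectangle} is a closed disc in $M$ with an orientation preserving
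homeomorphism $(x,y)$ onto $[0,1]^2$. Its {\em vertical sides} are the left
side $x=0$ and the right side $x=1$. For $k\ge0$ divide $[0,1]$ into $2k+1$
equal closed intervals $I^k_0,\dots,I^k_{2k}$, numbered from left to right.

\begin{defi}[Linearizing system]
A pair $(D,R)$ is a {\em linearizing system} for $f$ if the following hold.
\begin{enumerate}[topsep=2pt,itemsep=1pt]
\item[(L1)] $D$ is a union of disjoint closed discs, one for each sink
$\omega$, which is a neighbourhood of $\omega$ in $W^s_\omega$. Moreover
$f(D)\subset\inte D$.
\item[(L2)] $R$ is a finite union of disjoint rectangles $R_i$, and $R\cap D$
is the union of their vertical sides.
\item[(L3)] The set $P=D\cup R$ satisfies $f(P)\subset\inte P$ and
$\bigcup_{n\ge0}f^{-n}(P)=M\setminus\Omega^2$.
\item[(L4)] For each $i$ there are $k,l\ge0$ such that the components of
$R_i\cap f^{-1}(R)$ are the {\em vertical strips} $I^k_j\times[0,1]$, $j$ odd,
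and those of $R_i\cap f(R)$ are the {\em horizontal strips}
$[0,1]\times I^l_j$, $j$ odd. Each vertical strip is sent by $f$ onto a
horizontal strip by a map of the form $(x,y)\mapsto(ax+b,cy+d)$.
\end{enumerate}
\end{defi}

A rectangle is not required to contain a saddle.

\begin{theo}\label{t.exist}
Every $f\in MS(M)$ has a linearizing system.
\end{theo}

\subsection{Associating a marked scheme to a linearizing system}

\paragraph{Tori and equators.}
Put $V_f=W^s_{\Omega^0}\setminus\Omega^0$ and let
$p_f\colon V_f\to\hat V_f=V_f/f$ be the projection. The space $\hat V_f$ is a
finite union of oriented tori. It is obtained from the union of annuli
$$F=D\setminus\inte f(D)$$
by gluing $\partial D$ to $f(\partial D)$ with $f$. The circles forming
$\hat E=p_f(\partial D)$ are the {\em equators}. We co-orient them by the
direction pointing into $D$. Intersection number with $\hat E$ is the morphism
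denoted by $\eta_f$ in \cite{GPS}.

\paragraph{Bands.}
The sets $I^k_j\times[0,1]\subset R_i$ with $j$ even are the {\em gaps}. The
image of a gap under $f$ is a {\em band}, and the images of its two vertical
sides are the {\em ends} of the band. A point of $R$ outside the vertical
strips is mapped into $(\inte P)\setminus R\subset\inte D$. A point of $R$ is
mapped into $f(D)$ only if it lies on a vertical side of a rectangle. Hence the
bands are disjoint discs in $F$ which meet $\partial F$ exactly in their ends.
The ends on $f(\partial D)$ are the images of the vertical sides of the
rectangles. The ends on $\partial D$ are the vertical sides of the horizontal
strips.

\paragraph{Gates.}
Let $\hat U$ be the projection of the union of the bands; equivalently,
$\hat U=p_f(R\cap V_f)$. The components of $\hat U\cap\hat E$ are the
projections of the vertical sides of the rectangles, and we call them
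{\em gates}. Let $\iota$ be the involution which exchanges the two gates of
each rectangle.

\begin{defi}[Marked scheme]
The collection $(\hat V_f,\hat E,\hat U,\iota)$ is a {\em marked scheme} of
$f$. Two marked schemes are {\em equivalent} if some orientation preserving
homeomorphism $\hat V_f\to\hat V_{f'}$ sends $\hat E$ to $\hat E'$ with its
co-orientation, $\hat U$ to $\hat U'$, and paired gates to paired gates.
\end{defi}

\begin{example}
For a source-sink diffeomorphism one can take $R=\emptyset$, which gives a
torus with one equator. For the time-one map of a gradient flow on the sphere
with one saddle and two sinks, one rectangle with $k=l=1$ suffices. There are
two tori. In each, a single band closes up to an annulus around the projected
separatrix, and the gates of these two annuli are paired.
\end{example}

\paragraph{Finiteness.}
The equators and the projected boundaries of the bands form a finite graph in
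$\hat V_f$. By the classification of compact surfaces, a marked scheme is
determined up to equivalence by a finite list: this graph with the cyclic order
at each vertex, the type and boundary cycles of each complementary region, the
regions lying in $\hat U$, the co-oriented equators, and $\iota$. Call the
total number of equators and bands the {\em size}. There are finitely many
classes of each size. Enumerate all classes once and for all, in order of
non-decreasing size.

\begin{defi}[Reduced scheme]
The {\em reduced scheme} $S_f$ is a marked scheme of $f$ whose class comes
first among the classes of all marked schemes of $f$.
\end{defi}

It exists by Theorem~\ref{t.exist} and is unique up to equivalence. To avoid
breaking ties, one may equally well keep the finite set of all classes of least
size.

\subsection{Completeness of marked schemes: statement of
Theorem~\ref{t.class}}

\begin{theo}\label{t.class}
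For $f\in MS(M)$ and $f'\in MS(M')$ the following are equivalent:
\begin{enumerate}[topsep=2pt,itemsep=1pt]
\item[\rm(a)] $f$ and $f'$ are conjugate by an orientation preserving
homeomorphism;
\item[\rm(b)] the reduced schemes $S_f$ and $S_{f'}$ are equivalent;
\item[\rm(c)] some marked scheme of $f$ is equivalent to some marked scheme of
$f'$.
\end{enumerate}
\end{theo}

To allow arbitrary conjugacies, apply the theorem to both orientations of $M'$.

\subsection{Incompleteness of unmarked schemes: statement of
Theorem~\ref{t.counter}}\label{ss.old}

We need the definitions of \cite{GPS} only in the following case. There are one
sink $\omega$, one source $\alpha$, and two fixed saddles $\sigma,\tau$ with
positive multipliers and $W^s_\sigma\cap W^u_\tau\ne\emptyset$.

A {\em $u$-compatible system} then consists of neighbourhoods $N_\sigma$,
$N_\tau$ of the saddles. Each is the image of $\{|xy|\le1\}$ under a
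homeomorphism conjugating $(x,y)\mapsto(2x,y/2)$ to $f$, and is foliated by the
images of the horizontal lines. The images of $\{|xy|=1\}$ must avoid the
heteroclinic points, and each leaf of $N_\sigma$ must meet at most one leaf of
$N_\tau$. The further condition of {\em maximality} concerns saddles with
heteroclinic points on both invariant manifolds, so it is vacuous here. The
{\em scheme} is
$$\bigl(\hat V_f,\ \eta_f,\ p_f(N_\sigma\cap V_f),\
p_f((N_\tau\setminus N_\sigma)\cap V_f)\bigr).$$
The {\em decomposed scheme} has two members, which are compared separately.
They are the orbit spaces, with their morphisms $\eta$, of the pairs
$$\bigl((W^s_\omega\cup W^s_\sigma)\setminus(\omega\cup W^u_\sigma),\
W^s_\sigma\setminus\sigma\bigr)\quad\mbox{and}\quad
\bigl(W^u_\alpha\setminus\alpha,\ W^s_\tau\setminus\tau\bigr).$$

\begin{theo}\label{t.counter}
There are diffeomorphisms $f_k\in MS(\mathbb T^2)$, $k\ge0$, of this kind, with
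four heteroclinic orbits each, and maximal $u$-compatible systems for them,
such that the scheme and the decomposed scheme do not depend on $k$. The $f_k$
belong to infinitely many conjugacy classes, even if orientation reversing
conjugacies are allowed.
\end{theo}

\section{Proof of Theorem~\ref{t.exist}: constructing the rectangles}

Besides elementary surface topology and Sard's theorem, we use three textbook
facts, for $f$ and for $f^{-1}$. See \cite[Chapters 2 and 4]{PM} for the first
two and \cite[\S5.2]{BS} for the third.
\begin{enumerate}[topsep=2pt,itemsep=1pt]
\item[(F1)] $M$ is the union of the stable manifolds of the periodic points.
These are open for sinks, and are injectively immersed $C^1$ lines for saddles.
\item[(F2)] Let $v$ be a vector at a point of $W^s_\sigma$, $\sigma\in\Sigma$.
If $v$ is tangent to $W^s_\sigma$, then $\|Df^nv\|\to0$ as $n\to+\infty$.
Otherwise $\|Df^nv\|\to\infty$, and the direction of $Df^nv$ approaches the
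unstable directions along the orbit of $\sigma$.
\item[(F3)] The splitting $E^u\oplus E^s$ over a compact hyperbolic set is
continuous. For some continuous norm and some $\lambda_0>1$, the maps $Df|E^u$
and $Df^{-1}|E^s$ expand by at least $\lambda_0$.
\end{enumerate}

Put $K=W^s_\Sigma\cap W^u_\Sigma$. It is the complement of the basins of the
sinks and sources, so it is compact. By transversality it is countable, hence
totally disconnected. The tangent lines to the invariant manifolds give an
invariant splitting $E^u\oplus E^s$ over $K$.

In a chart with coordinates $(\xi,\zeta)$, call a vector $(v_1,v_2)$ {\em flat}
if $|v_2|<|v_1|$ and {\em steep} if $|v_1|<|v_2|$. Its {\em length} is
$\max(|v_1|,|v_2|)$. A curve is flat or steep if its tangent vectors are.

\begin{lemm}\label{l.charts}
There are $\lambda>1$ and finitely many disjoint positively oriented charts
covering $K$, in which $E^u$ is flat, $E^s$ is steep, and the following holds.
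\begin{enumerate}[topsep=2pt]
\item[\rm(H)] Let $z\ne w$ lie in one chart and $f(z),f(w)$ lie in one chart.
If $w-z$ is not steep, then $f(w)-f(z)$ is flat and at least $\lambda$ times
longer. The same is true of a non-zero tangent vector and its image. Both
statements hold for $f^{-1}$ with `flat' and `steep' exchanged.
\end{enumerate}
\end{lemm}

\begin{proof}
By (F2) and transversality, each non-zero vector over $K$ has an unbounded
orbit. By compactness there is $L$ with $\max_{|j|\le L}\|Df^jv\|\ge2\|v\|$ for
all $v$ over $K$. For $v\in E^s$ the numbers $s_n=\sup_{j\ge n}\|Df^jv\|$ are
finite, and therefore satisfy $s_{n+L}\le s_n/2$. In particular
$s_0=\max_{0\le j<L}\|Df^jv\|\le\mathrm{const}\cdot\|v\|$. So $E^s$ is
contracted at a uniform exponential rate, and likewise $E^u$ under $f^{-1}$.
Thus $K$ is hyperbolic. By (F3), in frames of unit vectors of $E^u$ and $E^s$,
the matrix of $Df$ is $\mathrm{diag}(a,c)$ with $|a|\ge\lambda_0$ and
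$|c|\le1/\lambda_0$.

Each point of $K$ has a positively oriented chart whose coordinate vectors are,
along $K$, as close as we wish to such frames. Since $K$ is compact and totally
disconnected, we can cover it by finitely many disjoint charts of this kind.
Keeping the coordinates, refine this cover to one by disjoint open sets of very
small diameter. Then $f(w)-f(z)=A(w-z)$, where $A$ is the mean of $Df$ on the
segment $[z,w]$. Both $A$ and $Df$ are as close as we wish to a diagonal matrix
as above, and the corresponding statement holds for $f^{-1}$. This gives (H)
with any prescribed $\lambda\in(1,\lambda_0)$.
\end{proof}

Let $O$ be the union of these charts. Near the sinks choose a function $\rho$
which is a positive definite quadratic form in a chart centred at each sink,
and which $f$ strictly decreases off $\Omega^0$. By Sard's theorem for $C^1$
functions of one variable, $\rho|W^u_\Sigma$ has arbitrarily small regular
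values $c>0$. For such a value, $D_0=\{\rho\le c\}$ satisfies (L1) and
$\partial D_0$ is transverse to $W^u_\Sigma$. In the same way choose a union
$B_0$ of discs around the sources, with $f^{-1}(B_0)\subset\inte B_0$ and
$\partial B_0$ transverse to $W^s_\Sigma$. Put
$$D_m=f^{-m}(D_0),\qquad B_n=f^n(B_0),\qquad
Q_{m,n}=M\setminus(\inte D_m\cup\inte B_n).$$
The compact sets $Q_{m,n}$ decrease to $K$ as $m,n\to\infty$, and
$f(Q_{m+1,n})=Q_{m,n+1}$.

A flat vector points {\em east} or {\em west}, and a steep one {\em north} or
{\em south}, according to the sign of its dominant coordinate. A
{\em quadrilateral} is a closed disc in one chart bounded by four $C^1$ arcs,
called bottom, right, top and left, which in the boundary orientation point
east, north, west and south respectively.

\begin{lemm}\label{l.rect}
For all large $m,n$ the set $Q_{m,n}$ is a finite union of disjoint
quadrilaterals. Their steep sides form $Q_{m,n}\cap\partial D_m$ and their flat
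sides form $Q_{m,n}\cap\partial B_n$.
\end{lemm}

\begin{proof}
Fix $n_0$ with $Q_{n_0,n_0}\subset O$. Let $z\in\partial D_0\cap W^u_\Sigma$.
By (F2) for $f^{-1}$, there is $j\ge n_0$ such that $f^{-j}(z)\in O$ and
$\partial D_j$ is steep at $f^{-j}(z)$. This condition is open in
$z\in\partial D_0$. The compact sets $\partial D_0\setminus\inte B_n$ decrease
to $\partial D_0\cap W^u_\Sigma$. Hence there is $n_1\ge n_0$ such that every
$z\in\partial D_0\setminus\inte B_{n_1}$ admits such a $j\le n_1$.

Let $m,n\ge n_1$ and $w\in Q_{m,n}\cap\partial D_m$. The point $z=f^m(w)$ lies
in $\partial D_0\setminus\inte B_{n_1}$, so it admits such a $j$. For
$j\le i\le m$ we have $f^{-i}(z)\in Q_{i,m+n-i}\subset O$. By (H), steepness
persists along these points, so $\partial D_m$ is steep at $w$. Symmetrically,
$\partial B_n$ is flat along $Q_{m,n}$ for large $m,n$.

In particular $\partial D_m$ and $\partial B_n$ are transverse. So $Q_{m,n}$ is
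a compact surface with corners, all of interior angle less than $\pi$, and each
of its components lies in one chart. Follow a boundary curve of a component,
keeping the component on the left. At a corner the tangent turns left by less
than $\pi$, and changes from flat to steep or conversely. It therefore advances
exactly one step in the cycle east, north, west, south. The total turning is
thus $\pi/2$ times the number of corners. By the theorem on turning tangents,
it equals $2\pi$ for the outer boundary curve and $-2\pi$ for an inner one. So
there are no inner curves, and the outer curve has four corners.
\end{proof}

\begin{lemm}\label{l.gap}
On any quadrilateral $G$ there is a continuous function $x_G\colon G\to[0,1]$
which equals $0$ exactly on the left side and $1$ exactly on the right side,
and such that $w-z$ is steep whenever $z\ne w$ and $x_G(z)=x_G(w)$.
\end{lemm}

\begin{proof}
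The left and right sides lie on graphs $\xi=\ell(\zeta)$ and $\xi=r(\zeta)$ of
functions $\R\to\R$ with Lipschitz constants less than $1$. Put
$u=\xi-\ell(\zeta)$ and $v=r(\zeta)-\xi$. A non-steep displacement which
increases $\xi$ strictly increases $u$ and strictly decreases $v$. From any
point of $G$ one reaches the left side by moving horizontally to the west and
then, if necessary, westwards along the top or bottom. Hence $u>0$ on $G$ off
the left side. Similarly $v>0$ off the right side. Take $x_G=u/(u+v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exist}]
{\bf Step 1: the sets.} Fix a large $n$ and put $D=D_n$, $R=Q_{n,n}$. Then (L1)
holds. So does (L3), because $P=D_n\cup(M\setminus\inte B_n)$. Also $R\cap D$
is the union of the steep sides of the components $R_i$ of $R$, and
$$R\cap f^{-1}(R)=Q_{n+1,n},\qquad R\cap f(R)=Q_{n,n+1}.$$
A component of $Q_{n+1,n}$ is a quadrilateral in some $R_i$. It misses the
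steep sides of $R_i$, since $D_n\subset\inte D_{n+1}$. Its bottom and top lie
on $\partial B_n$ and carry the boundary orientation of $R_i$, so they lie in
the bottom and top of $R_i$ respectively. Call these components vertical
strips. If $R_i$ contains $k$ of them, they divide it into quadrilaterals
$G_0,\dots,G_{2k}$, numbered from left to right. The odd ones are the strips,
and we call the even ones gaps. In the same way the components of $Q_{n,n+1}$
cross the $R_i$ from left to right. The map $f$ sends each vertical strip onto
one of these, steep sides to steep sides.

{\bf Step 2: the coordinate $x$.} Let $\mathcal X$ be the set of continuous
functions $R\to[0,1]$ equal to $0$ on the left sides and to $1$ on the right
sides. It is non-empty and complete in the uniform metric. For
$x\in\mathcal X$ define $\Phi x$ on $G_j\subset R_i$ by
$$\Phi x=\frac{j+t_j}{2k+1}.$$
Here $t_j=x_{G_j}$ if $G_j$ is a gap. If $G_j$ is a strip, then $t_j$ is
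whichever of $x\circ f$ and $1-x\circ f$ vanishes on its left side; this choice
does not depend on $x$. The formulas agree on common sides, so $\Phi$ maps
$\mathcal X$ to itself. It multiplies distances by at most $1/3$. From now on
$x$ is its fixed point.

On a gap, $x$ takes its extreme values only on the steep sides. It follows that
each strip $G_j$ equals $R_i\cap x^{-1}(I^k_j)$, and that two points of $R_i$
with the same value of $x$ lie in a common $G_j$.

We claim that {\em if $z\ne w$ lie in $R_i$ and $x(z)=x(w)$, then $w-z$ is
steep}. Suppose not. By Lemma~\ref{l.gap} their common $G_j$ is a strip. So
$f(z)$ and $f(w)$ lie in one component of $R$ and have the same value of $x$.
By (H) their difference is flat and at least $\lambda$ times longer. This can
be repeated indefinitely, which contradicts the compactness of $R$.

{\bf Step 3: the coordinate $y$.} The same construction for $f^{-1}$ gives
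$y\colon R\to[0,1]$, equal to $0$ on the bottoms and $1$ on the tops. Distinct
points of $R_i$ with the same value of $y$ differ by a flat vector. No vector
is both flat and steep, so $(x,y)\colon R_i\to[0,1]^2$ is injective. It sends
the four sides onto the corresponding sides of the square, and hence is an
orientation preserving homeomorphism onto the square. This gives (L2). By the
fixed point equations, $x\circ f$ is an affine function of $x$ on each vertical
strip, and $y\circ f^{-1}$ is an affine function of $y$ on its image. This
gives (L4).
\end{proof}

\section{Proof of Theorem~\ref{t.class}: constructing the conjugacy}

\begin{proof}
{\it Necessity.} An orientation preserving conjugacy carries each linearizing
system of $f$, with its coordinates, to a linearizing system of $f'$, and
induces an equivalence of their marked schemes. The same holds for its inverse.
So the same classes occur for $f$ and $f'$, and (a) implies (b). Clearly (b)
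implies (c).

{\it Sufficiency.} Assume (c). Cutting the tori along the equators, we obtain
an orientation preserving homeomorphism $\varphi\colon F\to F'$ with
$\varphi(\partial D)=\partial D'$ and $\varphi f=f'\varphi$ on $\partial D$. It
sends bands to bands. It sends the two vertical sides of each $R_i$ to the two
vertical sides of one rectangle, which we call $R'_i$. Replacing $(x,y)$ by
$(1-x,1-y)$ on some of the $R'_i$, we may assume that left sides go to left
sides.

{\bf Step 1: the rectangles.} Let $h_0\colon R\to R'$ send $R_i$ to $R'_i$ by
the identity in coordinates. The maps $h_0$ and $\varphi$ send a vertical side
of $R_i$ onto the same arc. They do so in the same direction, because both
preserve orientation. Moreover $\varphi$ matches the ends of bands lying in
these two arcs, in order. So $R_i$ and $R'_i$ have equally many horizontal
strips, $h_0$ matches these strips, and
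\begin{equation}\label{e.ends}
h_0(e)=\varphi(e)\quad\mbox{for each vertical side $e$ of a horizontal strip.}
\end{equation}

The set $f(R_i)$ is a chain $b_0,H_1,b_1,\dots,H_k,b_k$ of bands and horizontal
strips. It starts at the image of the left side of $R_i$. Each subsequent
member is the unique strip or band attached to the far end of the previous one,
and the chain stops on returning to $f(\partial D)$. By \eqref{e.ends}, the
sequence $\varphi(b_0),h_0(H_1),\dots,\varphi(b_k)$ obeys the same rule for
$f'$. It starts at the image of the left side of $R'_i$, so it is the chain
$f'(R'_i)$.

Thus $R_i$ and $R'_i$ have equally many vertical strips. The map $f'h_0f^{-1}$
sends $b_j$ onto $\varphi(b_j)$ and $H_j$ onto $h_0(H_j)$, and it matches their
ends as $\varphi$ and $h_0$ do. On $H_j$ both $f'h_0f^{-1}$ and $h_0$ preserve
orientation and have the affine form in (L4), so they coincide. That is,
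\begin{equation}\label{e.conj}
h_0f=f'h_0\quad\mbox{on }R\cap f^{-1}(R).
\end{equation}

{\bf Step 2: the fundamental annuli.} Define $\psi$ on the union of
$\partial F$ and the bands by
$$\psi=\begin{cases}
h_0&\mbox{on }\partial D\cap R,\\
\varphi&\mbox{on }\partial D\setminus R,\\
f'\psi f^{-1}&\mbox{on }f(\partial D),\\
f'h_0f^{-1}&\mbox{on the bands.}
\end{cases}$$
These formulas agree on the ends of the bands: on $\partial D$ by
\eqref{e.conj}, and on $f(\partial D)$ by definition. By Step 1, the map
$\varphi^{-1}\psi$ sends each band and each circle of $\partial F$
homeomorphically to itself, preserves their orientations, and fixes the corners
of all bands.

Let $F_0$ be the closure of the complement of the bands in $F$. It is a compact
surface, and $\varphi^{-1}\psi$ restricts to an orientation preserving
homeomorphism of each of its boundary circles. Such a homeomorphism is isotopic
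to the identity. So $\varphi^{-1}\psi$ extends over a collar of $\partial F_0$,
and by the identity over the rest of $F_0$. Composing with $\varphi$ extends
$\psi$ to an orientation preserving homeomorphism $F\to F'$.

{\bf Step 3: the whole surface.} Put $h=h_0$ on $R$, and
$h=(f')^j\psi f^{-j}$ on $f^j(F)$ for $j\ge0$. This is a homeomorphism
$P\setminus\Omega^0\to P'\setminus\Omega'^0$. The relation $hf=f'h$ holds on
$D\setminus\Omega^0$ by construction, on the vertical strips by
\eqref{e.conj}, and on the gaps by the definition of $\psi$ on the bands.

By (L3), the formula $(f')^{-j}hf^j$, with $j$ large, extends $h$ to a
conjugating homeomorphism
$$M\setminus(\Omega^0\cup\Omega^2)\to M'\setminus(\Omega'^0\cup\Omega'^2).$$
A homeomorphism between finitely punctured closed surfaces extends over the
punctures, since these are the ends of the surfaces. The extension preserves
orientation, and it conjugates $f$ to $f'$ by continuity. This proves (a).
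\end{proof}

This completes the proof of Theorem A. The last section is independent of it.

\section{Proof of Theorem~\ref{t.counter}: hiding a Dehn twist}

We insert a Dehn twist inside $N_\sigma$, where the scheme of \cite{GPS}
records nothing.

\begin{proof}
{\bf Step 1: a flow.} Let $g^t$ be a descending gradient-like flow for the
usual height function on the torus, without saddle connections. It has a sink
$\omega$, a lower saddle $\sigma$, an upper saddle $\tau$ and a source
$\alpha$. Choose it equal to $a^t(x,y)=(2^tx,2^{-t}y)$ in smooth charts at the
saddles, and put $g=g^1$. For small $\varepsilon$ these charts extend along the
flow to embeddings $\mu_\sigma,\mu_\tau$ of $\{|xy|\le\varepsilon\}$ with
disjoint images $N_\sigma,N_\tau$. A homothety identifies this domain with
$\{|xy|\le1\}$.

The open invariant sets $X=W^s_\omega\cup W^s_\sigma$ and
$Y=W^u_\alpha\cup W^u_\tau$ cover the torus. Their intersection consists of two
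cylinders $C$ and $C'$, swept out by the two circles of a level between the
saddles. Take coordinates $(\theta,t)\in\R/\Z\times\R$ on $C$ in which the flow
translates $t$ and
$$W^s_\sigma\cap C=\{\theta=0\},\qquad W^u_\tau\cap C=\{\theta=1/2\}.$$
In the torus $T=C/g$ these lines become circles $s$ and $u$. The sets
$N_\sigma\cap C$ and $N_\tau\cap C$ become disjoint foliated annuli $A_\sigma$
and $A_\tau$ around them. Denote the foliation of $A_\tau$ by $\mathcal F$.

{\bf Step 2: regluing.} Let $\psi$ be a diffeomorphism of $T$ isotopic to the
identity, and let $\tilde\psi$ be its lift to $C$ given by the isotopy. Glue
$Y$ to $X$ by $\tilde\psi$ on $C$ and by the identity on $C'$.

The result is again a torus. Indeed, cutting off the lifted isotopy gives a
diffeomorphism $\Psi$ of $C$ equal to the identity for $t\gg0$ and to
$\tilde\psi$ for $t\ll0$. Extended by the identity, $\Psi$ and
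$\tilde\psi^{-1}\Psi$ are diffeomorphisms of $X$ and $Y$ respectively, and they
turn the old gluing into the new one.

The maps $g|X$ and $g|Y$ define a diffeomorphism $f_\psi$ of the new torus,
with non-wandering set $\{\omega,\sigma,\tau,\alpha\}$. Seen from $X$, the sets
$W^u_\tau\cap C$ and $N_\tau\cap C$ now project to $\psi(u)$ and
$\psi(A_\tau)$. So $f_\psi$ is MS if $\psi(u)$ is transverse to $s$, and its
heteroclinic orbits correspond to the points of $\psi(u)\cap s$.

{\bf Step 3: the first diffeomorphism.} Start with
$\psi(\theta,t)=(\theta+\sin2\pi t,\,t)$. Then $\psi(u)$ crosses $s$
transversally at the four points $t=\pm\frac1{12},\pm\frac5{12}$. Its arc
$\gamma$ given by $|t|\le\frac1{12}$ joins two consecutive crossings and goes
once around the $\theta$-circle.

Near each crossing, $\psi(\mathcal F)$ and the foliation of $A_\sigma$ are
smooth and transverse to $s$. Using flow boxes, compose $\psi$ with a
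diffeomorphism, supported in four small discs and fixing $s$ pointwise, so that
these foliations coincide near the crossings. Keep the names $\psi$ and
$\gamma$. Now decrease $\varepsilon$, leaving $\mathcal F$ defined on the
original annulus. The leaves of $A_\sigma$ become short and
$A_\sigma\cap\psi(A_\tau)$ shrinks to the crossings. So for small
$\varepsilon$,
\begin{equation}\label{e.compat}
\mbox{each leaf of $A_\sigma$ meeting $\psi(A_\tau)$ is an arc of a leaf of
$\psi(\mathcal F)$.}
\end{equation}
Hence each leaf of $N_\sigma$ meets at most one leaf of $N_\tau$. The
heteroclinic points lie on the axes of both charts. Thus $N_\sigma,N_\tau$ form
a maximal $u$-compatible system for $f_\psi$.

{\bf Step 4: twisting.} We may assume that $N_\sigma\cap C$ is the half $y>0$
of the chart. Let $\beta$ be a smooth function equal to $0$ on
$(-\infty,\varepsilon/3]$ and to $1$ on $[2\varepsilon/3,\infty)$. Put
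$d(x,y)=a^{\beta(xy)}(x,y)$ for $y>0$, and $d(x,y)=(x,y)$ for $y\le0$. This is
a diffeomorphism of $\{|xy|\le\varepsilon\}$ commuting with $a^1$. It induces a
Dehn twist $\delta$ of $T$ supported in $A_\sigma\setminus s$. Put
$$\psi_k=\delta^k\psi\delta^{-k},\qquad f_k=f_{\psi_k}.$$
The map $\psi_k$ is isotopic to the identity, and equals $\delta^k\psi$ on the
domain of $\mathcal F$. So $f_k$ is MS and has four heteroclinic orbits.

For $f_k$ use the chart $\mu_\sigma d^k$ in $X$ and the chart $\mu_\tau$ in
$Y$. Both foliated annuli in $T$ are then the images under $\delta^k$ of those
for $f_0$. Hence \eqref{e.compat} persists, and we have a maximal
$u$-compatible system for $f_k$.

The dynamics on $X$ and the subsets $V_{f_k}$ and $N_\sigma$ of $X$ do not
depend on $k$. Neither does $(N_\tau\setminus N_\sigma)\cap X$, because
$\delta$ is the identity outside $A_\sigma$. So all the $f_k$ have the same
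scheme. The two members of the decomposed scheme are determined by $g|X$ and by
$g|Y$ respectively, so they too are independent of $k$.

{\bf Step 5: distinguishing the $f_k$.} Given two heteroclinic points which are
consecutive on $W^u_\tau$, count the heteroclinic points between them on
$W^s_\sigma$. There are four orbits of such pairs, so the largest count
$J(f_k)$ is finite. It is preserved by every topological conjugacy.

The arc $\gamma$ crosses the twisting annulus algebraically once. A lift of
$\delta^k(\gamma)$ to $C\subset X$ therefore joins two consecutive heteroclinic
points whose $t$-coordinates differ by $\frac16\pm k$. The line $\theta=0$
carries four heteroclinic points in each half-open interval of length one. Thus
$J(f_k)\ge4(k-1)$, and $J$ takes infinitely many values.
\end{proof}

\begin{rema}
The example locates the gap in \cite[Section 6]{GPS}. There a segment $J^u$ of
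an unstable separatrix crossing $N_\sigma$ is matched with a segment $J'^u$ by
applying the equivalence of schemes to the two boundary arcs at which $J^u$
ends. Nothing in the definition of equivalence forces the two image arcs to be
joined by one segment. In a marked scheme the pairing $\iota$ guarantees this.
\end{rema}

\begin{rema}\label{r.choice}
The scheme of \cite{GPS} also depends on the choice of the maximal system. In
Step 3, the boundaries of $A_\sigma$ and $\psi(A_\tau)$ are both transverse to
the common leaves near the points where they cross. Sliding the second boundary
along these leaves preserves \eqref{e.compat} and creates as many extra
crossings as we like. At a suitable corner this adds arbitrarily many
components to the projection of $N_\tau\setminus N_\sigma$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{Be} F.~B\'eguin, Smale diffeomorphisms of surfaces: a classification
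algorithm, {\em Discrete Contin. Dyn. Syst.} 11 (2004), 261--310.

\bibitem{BL} C.~Bonatti, R.~Langevin, {\em Diff\'eomorphismes de Smale des
surfaces}, Ast\'erisque 250 (1998).

\bibitem{BS} M.~Brin, G.~Stuck, {\em Introduction to Dynamical Systems},
Cambridge University Press, 2002.

\bibitem{CD} I.~Cruz Diaz, Primitive geometric Markov partitions for
pseudo-Anosov homeomorphisms, arXiv:2511.19792.

\bibitem{Gr} V.~Z.~Grines, Topological classification of Morse--Smale
diffeomorphisms with finite set of heteroclinic trajectories on surfaces,
{\em Math. Notes} 54 (1993), 881--889.

\bibitem{GKP} V.~Z.~Grines, S.~H.~Kapkaeva, O.~V.~Pochinka, A three-colour
graph as a complete topological invariant for gradient-like diffeomorphisms of
surfaces, {\em Sb. Math.} 205 (2014), 1387--1412.

\bibitem{GPS} V.~Z.~Grines, O.~V.~Pochinka, S.~van Strien, A complete
topological classification of Morse-Smale diffeomorphisms on surfaces: a kind
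of kneading theory in dimension two, arXiv:1712.02230.

\bibitem{KH} A.~Katok, B.~Hasselblatt, {\em Introduction to the Modern Theory
of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{La} R.~Langevin, Quelques nouveaux invariants des diff\'eomorphismes
Morse--Smale d'une surface, {\em Ann. Inst. Fourier} 43 (1993), 265--278.

\bibitem{Ma} R.~Ma\~n\'e, Quasi-Anosov diffeomorphisms and hyperbolic
manifolds, {\em Trans. Amer. Math. Soc.} 229 (1977), 351--370.

\bibitem{MP} A.~Morozov, O.~Pochinka, Classification of Morse--Smale
diffeomorphisms with a finite set of heteroclinic orbits on surfaces,
{\em Mosc. Math. J.} 23 (2023), 571--590.

\bibitem{Mo} J.~Moser, {\em Stable and Random Motions in Dynamical Systems},
Princeton University Press, 1973.

\bibitem{Pa} J.~Palis, On Morse-Smale dynamical systems, {\em Topology} 8
(1969), 385--404.

\bibitem{PM} J.~Palis, W.~de Melo, {\em Geometric Theory of Dynamical Systems},
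Springer, 1982.

\bibitem{SS} M.~Shub, D.~Sullivan, Homology theory and dynamical systems,
{\em Topology} 14 (1975), 109--132.

\bibitem{Vl} I.~Vlasenko, The topological classification of Morse-Smale
diffeomorphisms on 2-manifolds, arXiv:math/9812063.

\end{thebibliography}

\end{document}
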